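\documentclass[amsmath,amssymb,nofootinbib,twocolumn,prd]{revtex4-1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\N}{\mathcal{N}}

\begin{document}
\title{Direct detection of millicharged particles at electron colliders\\ with a two-arm telescope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monophoton searches for particles of millicharge $\epsilon$ lose their power well before the mass $m$ reaches the beam energy. We propose instead to detect both particles from $e^+e^-\to\chi\bar\chi$ in two pointing arrays of plastic scintillator, about 5~m$^3$ in total, on opposite sides of the spectrometer. The expected 95\% C.L.\ reach is $\epsilon\simeq(1.2-1.9)\times10^{-3}$ for $m\le5$~GeV at Belle~II and $(0.8-1.4)\times10^{-3}$ for $2.5\le m\le3.4$~GeV at STCF. If the millicharge is a hypercharge, a $Z$ factory reaches $(1.0-1.9)\times10^{-3}$ up to 44~GeV. At Belle~II this improves the published monophoton projection by factors of at least 1.8, 4.4 and 9 at $m=2$, 3 and 4~GeV. Above 3~GeV the reach also surpasses that of an optimal monophoton search limited only by neutrinos. A tighter coincidence, which costs a factor of at most 1.7, tolerates local backgrounds $3\times10^4$ times the upper limit from milliQan data. These are analytic projections under stated detector assumptions. They do not improve the sub-GeV monophoton projections.
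\end{abstract}

\maketitle

\section{Introduction}

A hidden sector that mixes kinetically with the standard model (SM) can contain millicharged particles (MCPs), with electric charge $\epsilon e\ll e$ \cite{Holdom}; see Ref.~\cite{Review} for a review. Laboratory limits come from SLAC \cite{SLAC}, ArgoNeuT \cite{Argo}, BEBC \cite{BEBC}, SENSEI \cite{SENSEI} and milliQan \cite{mQ}. They weaken quickly above 1~GeV. The milliQan limit, the strongest in that range, is roughly $\epsilon\simeq0.03$ at 1.7~GeV and $0.2$ at 10~GeV. Larger scintillator arrays have been proposed for the high-luminosity LHC \cite{Haas,mQHL,FORMOSA}.

At electron colliders the standard probe is the monophoton process $e^+e^-\to\chi\bar\chi\gamma$ \cite{LZ}. Liang, Liu, Ma and Zhang \cite{LLMZ} projected $\epsilon\sim10^{-3}-10^{-2}$ for $0.1-4$~GeV at Belle~II. For the Super Tau Charm Facility (STCF) they found $\mathcal{O}(10^{-4})$ below about 1~GeV, neglecting the background from detector gaps. The method has also been applied to CEPC \cite{CEPC}, to polarized beams \cite{GK}, and with a $\pi^0$ in place of the photon \cite{pi0}. It is weakest for heavy MCPs, because a heavy pair recoils against a soft photon, which radiative Bhabha scattering imitates. The work closest to ours is that of Gorbunov, Kalashnikov, Pakhlov and Uglov \cite{GKPU}, who proposed to see slow MCPs in the drift chamber. They found $\epsilon\simeq3\times10^{-3}$ within about 5~MeV of threshold, and $7\times10^{-3}$ over a 0.5~GeV mass interval with an energy scan.

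In this paper we show that a collider at one fixed energy can probe $\epsilon\simeq(1-2)\times10^{-3}$ for masses up to about 95\% of the beam energy in the center-of-mass (CM) frame. We borrow the single-photoelectron scintillator technique of Refs.~\cite{SLAC,Haas}. Back-to-back scintillator arms were used long ago to look for free quarks at PEP \cite{PEP}. To our knowledge the two ideas have not been combined. The combination is effective because the direction of one MCP fixes that of the other. The two particles can then share one coincidence requirement, which raises the efficiency and suppresses any background local to one arm.

\section{Electron collider signals}

We take $\chi$ to be a Dirac fermion with coupling $e\epsilon A_\mu\bar\chi\gamma^\mu\chi$. In the CM frame
\be
\frac{d\sigma}{d\Omega}=\epsilon^2\sigma_0\frac{3\beta}{16\pi}\,(2-\beta^2\sin^2\theta),
\label{born}
\ee
where $\beta=\sqrt{1-4m^2/s}$ and $\sigma_0=4\pi\alpha^2/3s=86.85~{\rm nb\,GeV^2}/s$.

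Each arm of the telescope has 400 tapered towers that point at the interaction point. A tower is 4.5~m long and contains four scintillator bars of length $\ell=1$~m, each with its own photomultiplier. The back faces measure $5\times5$~cm$^2$ and lie at a distance $D$, so an arm subtends $\Omega=1\,{\rm m}^2/D^2$. Veto panels surround the arms.

Let $\Omega^*$ be the CM solid angle of the directions for which a particle enters the first arm and its partner enters the second. Either $\chi$ or $\bar\chi$ may go to the first arm. Setting $\sin^2\theta=1$ in Eq.~(\ref{born}), we find that at least $\epsilon^2\N$ usable pairs cross the telescope, with
\be
\N=\kappa\,\mathcal{L}\,\sigma_0\,\frac{3\Omega^*}{8\pi}\,\beta(2-\beta^2).
\label{flux}
\ee
Here $\mathcal{L}$ is the integrated luminosity and $\kappa$ is an efficiency.

We count only events that radiate less than a fraction $x=10^{-3}$ of the beam energy. Radiation then changes the MCP direction by at most $x/\beta$, about one tower width for the slowest particles considered. Relative to the Born rate, these events have weight \cite{KF}
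\be
x^b\Big(1+\frac{3b}{4}\Big),\qquad b=\frac{2\alpha}{\pi}\Big(\ln\frac{s}{m_e^2}-1\Big),
\ee
which is $0.61$, $0.58$ and $0.51$ at $\sqrt s=4$, 10.58 and 91.2~GeV. We assume $\kappa=0.4$. This leaves more than 20\% for losses from dead material, timing, vetoes and deflection.

The spectrometer is almost transparent to MCPs. For $\epsilon=3\times10^{-3}$ and $p=5$~GeV, the energy loss is tens of keV, a field integral of 2.6~T\,m bends the track by 0.5~mrad, and 200 radiation lengths scatter it by 0.1~mrad. For the slowest STCF particles below, these angles remain under 2~mrad at the quoted charges.

A bar fires if it records at least one photoelectron. As shown in Appendix~\ref{light}, this happens with probability
\be
p=1-e^{-\lambda},\qquad \lambda=\mu\epsilon^2,
\ee
where, for lab speed $v$ and Lorentz factor $\gamma_v$,
\be
\mu=\frac{8.58\times10^3}{v^2}\left[12.83+\ln(v^2\gamma_v^2)-v^2-\delta\right].
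\label{mu}
\ee
Here $\delta$ is the density correction. We have assumed a yield $y=1$ photoelectron per keV, that is, $10^4$ photons per MeV detected with 10\% efficiency, as in Refs.~\cite{Haas,FORMOSA}. The function $\mu$ falls with $v$ to a minimum just above $1.24\times10^5$ near $v\gamma_v=6.5$. For both particles we use the smallest value that occurs in the acceptance.

For a given mass, each tower in the first arm is \emph{paired} with the $5\times5$ towers around the predicted direction of the partner. We require hits in one such pair of towers within $\tau=30$~ns after time-of-flight correction, and no significant activity in the panels or the spectrometer. We use two selections.

\emph{Loose:} at least three bars fire in one tower and at least two in the other. There are $2\binom43\binom42=48$ allowed patterns with five hits, and every pattern with more hits is allowed. With $q=1-p$, the efficiency is
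\be
P_L=48p^5q^3+28p^6q^2+8p^7q+p^8 .
\ee

\emph{Tight:} all eight bars fire, so that $P_T=p^8$.

The signal is $S=\epsilon^2\N P(\mu\epsilon^2)$. If $S_{95}$ events can be excluded, the reach $\epsilon_{95}$ follows from
\be
\lambda P(\lambda)=\frac{S_{95}\,\mu}{\N},\qquad \epsilon_{95}=\sqrt{\lambda/\mu}.
\label{reach}
\ee
The left-hand side increases with $\lambda$, so the solution is unique. We use $S_{95}=3$ when the background $B$ is negligible. For large $B$ we use the criterion $S_{95}^2/(S_{95}+B)=2.71$ of Ref.~\cite{LLMZ}.

\section{Backgrounds}
\label{bg}

There are at most $N_p=400\times25=10^4$ tower pairs, and we take a live time $T=2\times10^8$~s.

\emph{Random hits.} If each channel counts at a rate $R$, a given set of $n$ channels has $nR^n\tau^{n-1}T$ accidental coincidences. Hence
\begin{align}
B_L&\le 48N_p\cdot5R^5\tau^4T=0.1\,(R/760~{\rm Hz})^5,\\
B_T&\le N_p\cdot8R^8\tau^7T=0.1\,(R/64~{\rm kHz})^8.
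\end{align}

\emph{Correlated hits within one arm.} Cosmic rays, radioactivity and stray neutrons can fire several bars of a tower. Let $r_k$ be the rate per tower, after vetoes, of events with at least $k$ hits. For sources acting independently on the two arms,
\be
B_L\le4\tau TN_p\,r_2r_3,\qquad B_T\le2\tau TN_p\,r_4^2 .
\ee
Thus $B_L<0.1$ if $r_2r_3<4\times10^{-7}$~Hz$^2$, and $B_T<0.1$ if $r_4<9\times10^{-4}$~Hz. The milliQan detector has 16 four-bar towers and observed two events in its signal regions in 3393 hours \cite{mQ}. The 95\% C.L.\ limit of 6.3 events corresponds to $r_4<3.2\times10^{-8}$~Hz. The tight selection therefore tolerates a rate $3\times10^4$ times higher. Such a margin is needed, because milliQan is deep underground and well shielded from the beams.

\emph{Sources common to both arms.} A neutrino interacts in a tower with probability $\lesssim10^{-10}$, so neutrino pairs are negligible. Other collision products must first cross the central spectrometer, which vetoes them. A muon also gives about $2\times10^5$ photoelectrons per bar, so muon pairs are easily recognized and can calibrate the alignment and timing. Air showers and beam-loss bursts could strike both arms at once. They have no reason to prefer paired towers, so their rate can be measured in the unpaired combinations, which are at least 15 times more numerous. We have not calculated the residual rate of this third class. Our tables assume that it is negligible, and Sec.~\ref{results} shows the effect of relaxing this assumption.

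\section{Belle II}

We take $\sqrt s=10.58$~GeV, $\mathcal{L}=50$~ab$^{-1}$ and a CM boost $\beta_b=3/11$ \cite{LLMZ,BelleII}. We set $D=10$~m, so the towers begin 5.5~m from the interaction point.

The boost makes the lab angles depend on $m$. We therefore shape each arm as a horizontal fan covering $45^\circ<\theta_{\rm lab}<80^\circ$, with the two fans at opposite azimuths. Angles are measured from the boost axis. The crossing angle tilts this axis and changes $\beta_b$ by only 1\%. The solid angle $\Omega=0.01$ fixes the azimuthal width to be $\Delta\phi=0.0187$.

Let the two MCPs have CM direction cosines $\pm c$ along the boost, with $c\ge0$. Their lab angles satisfy
\be
\cot\theta_\pm=\frac{g\pm\gamma_bc}{\sqrt{1-c^2}},\qquad g=\frac{\gamma_b\beta_b}{\beta}.
\ee
Both are accepted when $\cot\theta_-\ge\cot80^\circ$ and $\cot\theta_+\le1$. Writing $c=\sin\psi$, these conditions become $\psi\le\psi_1$ and $\psi\le\psi_2$, where
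\begin{align}
\psi_1&=\arcsin(g/1.054)-9.63^\circ,\nonumber\\
\psi_2&=\arccos(g/1.442)-46.11^\circ .
\end{align}
With $c_{\max}=\sin\min(\psi_1,\psi_2)$ we have $\Omega^*=2c_{\max}\Delta\phi$, and Eq.~(\ref{flux}) gives
\be
\N=6.94\times10^7\,c_{\max}\,\beta(2-\beta^2).
\ee
The fastest accepted particle has $\gamma_v=\gamma_b(1+\beta_b\beta c_{\max})\sqrt s/2m$.

As an example, take $m=4$~GeV. Then $\beta=0.654$, $c_{\max}=0.253$ and $\N=1.81\times10^7$. The fastest particle has $v\gamma_v=1.03$, so $\mu=2.06\times10^5$. The right-hand side of Eq.~(\ref{reach}) is $0.0342$. The loose selection gives $\lambda=0.413$ and $\epsilon_{95}=1.4\times10^{-3}$. The tight one gives $\lambda=1.055$ and $\epsilon_{95}=2.3\times10^{-3}$.

\section{STCF and $Z$ factories}

At a symmetric collider the crossing angle produces a small horizontal boost $\beta_b$ transverse to the beams. We place two square arms on this axis, so that the pair remains back to back. The backward arm limits the acceptance, and the forward particle is the faster one. For small angles and $\gamma_b\simeq1$,
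\be
\Omega^*=\Omega\Big(1-\frac{\beta_b}{\beta}\Big)^2,\qquad v=\frac{\beta+\beta_b}{1+\beta\beta_b}.
\ee
For STCF \cite{STCF} we take $\beta_b=0.03$ and $D=8$~m, with 20~ab$^{-1}$ collected at either $\sqrt s=4$ or 7~GeV.

For a $Z$ factory we take $\beta_b=0.0165$, $D=12$~m and 16~ab$^{-1}$ at the instrumented interaction point, the $Z$-pole luminosity listed in Ref.~\cite{CEPC}. If $\chi$ is an $SU(2)$ singlet, as it is for kinetic mixing, its millicharge is a hypercharge. It then has a vector coupling $-e\epsilon\tan\theta_W$ to the $Z$ \cite{IY}. One neutrino flavor has a left-handed coupling $e/(2\sin\theta_W\cos\theta_W)$, so for massless $\chi$ the ratio of partial widths is $8\epsilon^2\sin^4\theta_W$. The angular and mass dependence of Eq.~(\ref{born}) is unchanged, and the $\gamma$--$Z$ interference vanishes on the peak. The Born peak cross section is 3.98~nb per neutrino flavor \cite{PDG}. With $\sin^2\theta_W=0.231$ we therefore replace
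\be
\sigma_0\to8\sin^4\theta_W\times3.98~{\rm nb}=1.70~{\rm nb}.
\ee

\section{Optimized monophoton search}
\label{mono}

To quantify the improvement, we derive two lower bounds on the charge that a monophoton search can reach at Belle~II and STCF. We work at leading order.

Let $M$ be the missing mass, and define $u=M^2/s$, $w=4m^2/M^2$ and $z=\cos\theta_\gamma$. The cross section of Ref.~\cite{LZ} can be written as
\be
\frac{d\sigma}{du\,dz}=\epsilon^2f\,\frac{\alpha\sigma_0}{2\pi u}\left[\frac{2(1+u^2)}{(1-u)(1-z^2)}-(1-u)\right],
\label{gamma}
\ee
with $f=(1+w/2)\sqrt{1-w}$. At these energies $e^+e^-\to\nu\bar\nu\gamma$ proceeds through a contact interaction and has the same radiative factor \cite{GGR}. It is given by Eq.~(\ref{gamma}) with $\epsilon^2f\to aM^4$, where
\be
a=\frac{G_F^2\sum_\nu(g_L^2+g_R^2)}{8\pi^2\alpha^2}=2.7\times10^{-8}~{\rm GeV}^{-4}.
\ee
Here $\sum g_L^2=0.679$ and $\sum g_R^2=0.160$ are the electron couplings summed over neutrino flavors.

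\emph{Published Belle~II selections.} At every point of phase space, the ratio of signal to neutrino background is $\epsilon^2w^2f/(16am^4)$. The function $w^2f$ peaks at $w=0.82$ and is below $0.403$. A selection that keeps $B_\nu$ neutrino events therefore has
\be
S\le9.3\times10^5\,\epsilon^2B_\nu\,({\rm GeV}/m)^4 .
\ee
For its low-mass and high-mass selections at 50~ab$^{-1}$, Ref.~\cite{LLMZ} has $B_\nu=2280$ and $15230$. The corresponding gap backgrounds are $7.5\times10^5$ and $6.25\times10^7$ events, so $S_{95}=1430$ and $13000$. The first selection gives the smaller bound, and both obey
\be
\epsilon_{95}\ge\epsilon_\gamma\equiv8.2\times10^{-4}\,(m/{\rm GeV})^2 .
\label{pub}
\ee

\emph{Neutrino background only.} Particles lost within an angle $\theta_b$ of the beams are removed by the ``bBG'' cut \cite{CEPC,LLMZ}. In our variables this cut reads
\be
\sin\theta_\gamma>\sin\theta_b\,\frac{1+u}{1-u}.
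\ee
No signal survives it above the mass
\be
m_{\max}=\frac{\sqrt s}{2}\left(\frac{1-\sin\theta_b}{1+\sin\theta_b}\right)^{1/2}.
\ee
If $|z|<z_0(u)$ is the allowed range, the bracket in Eq.~(\ref{gamma}) integrates to
\be
W(u)=\frac{4(1+u^2)}{1-u}\,{\rm artanh}\,z_0-2(1-u)z_0 .
\ee
At STCF, $\cos\theta_b=0.95$ gives $m_{\max}=0.362\sqrt s$ and $W\le W_0=6.0$. At Belle~II the two holes have CM half-angles $16.4^\circ$ and $19.0^\circ$. We use the smaller one for both, which favors the monophoton search and gives $m_{\max}=3.96$~GeV and $W_0=6.8$. As a check, the mean angle gives $\int uW\,du\simeq0.77$. With 95\% photon efficiency this implies $B_\nu\simeq1.1\times10^4$, in agreement with the 10900 events of Ref.~\cite{LLMZ}.

Let $n_S$ and $n_\nu$ be the event densities. For any cuts and binning inside the bBG region, the Cauchy--Schwarz inequality gives
\be
\sum_i\frac{S_i^2}{S_i+B_i}\le\int du\,dz\,\frac{n_S^2}{n_\nu}
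\le\frac{\epsilon^4\mathcal{L}\sigma_0\alpha W_0J}{32\pi am^4}.
\ee
In the last step we used $|du/u|=dw/w$ and defined, with $w_0=m^2/m_{\max}^2$,
\be
J=\int_{w_0}^1wf^2dw=\frac{21}{80}-\frac{w_0^2}{2}+\frac{3w_0^4}{16}+\frac{w_0^5}{20}.
\ee
Consequently
\be
\epsilon_{95}\ge\epsilon_\nu\equiv\left[\frac{2.71\times32\pi am^4}{\mathcal{L}\sigma_0\alpha W_0J}\right]^{1/4}.
\label{floor}
\ee
This bound covers the optimized cuts of Ref.~\cite{LLMZ}. An electron polarization of 80\% \cite{GK} replaces $\sum(g_L^2+g_R^2)$ by $\sum(0.2g_L^2+1.8g_R^2)$. It lowers $\epsilon_\nu$ by 16\% and leaves $m_{\max}$ unchanged.

\section{Results}
\label{results}

\begin{table}[t]
\caption{Belle~II with 50~ab$^{-1}$. The columns $\epsilon_L$ and $\epsilon_T$ give the expected 95\% C.L.\ telescope reach with the loose and tight selections. The columns $\epsilon_\gamma$ and $\epsilon_\nu$ are the lower bounds (\ref{pub}) and (\ref{floor}) on the monophoton reach. Charges are in units of $10^{-3}$. A dash means that no signal passes the bBG cut.}
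\label{t1}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$m$/GeV&$c_{\max}$&$\N/10^6$&$\mu/10^5$&$\epsilon_L$&$\epsilon_T$&$\epsilon_\gamma$&$\epsilon_\nu$\\ \hline
1.0&0.109&7.7&1.24&1.9&3.0&0.82&0.35\\
2.0&0.126&9.3&1.32&1.8&2.9&3.3&0.72\\
3.0&0.164&12.4&1.54&1.7&2.6&7.4&1.26\\
3.5&0.198&14.8&1.74&1.5&2.5&10&1.9\\
4.0&0.253&18.1&2.06&1.4&2.3&13&--\\
4.5&0.361&22.7&2.61&1.3&2.0&17&--\\
5.0&0.120&5.2&5.04&1.2&1.8&20&--
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[t]
\caption{As in Table~\ref{t1}, for STCF with 20~ab$^{-1}$ and for a $Z$ factory with 16~ab$^{-1}$ and hypercharge coupling. Equation~(\ref{floor}) does not apply at the $Z$ pole.}
\label{t2}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$\sqrt s$/GeV&$m$/GeV&$\N/10^6$&$\mu/10^5$&$\epsilon_L$&$\epsilon_T$&$\epsilon_\nu$\\ \hline
4&1.0&82&1.47&1.4&2.3&0.31\\
4&1.5&76&2.28&1.2&1.9&--\\
4&1.9&39&7.97&0.77&1.2&--\\ \hline
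7&2.0&27&1.61&1.5&2.4&0.93\\
7&2.5&26&2.07&1.4&2.2&3.9\\
7&3.0&21&3.46&1.1&1.8&--\\
7&3.4&9.3&12.4&0.82&1.2&--\\ \hline
91.2&5&8.8&1.24&1.9&3.0&\\
91.2&20&9.3&1.40&1.8&2.8&\\
91.2&40&7.1&4.04&1.3&1.9&\\
91.2&44&4.0&11.4&1.0&1.4&
\end{tabular}
\end{ruledtabular}
\end{table}

Tables~\ref{t1} and \ref{t2} give the solutions of Eq.~(\ref{reach}). The telescope reach improves with mass, because slower MCPs ionize more, whereas the monophoton reach deteriorates. At Belle~II the reach stays at $1.9\times10^{-3}$ for masses below 1~GeV.

At Belle~II the loose selection improves on Ref.~\cite{LLMZ} by factors of at least 1.8, 4.4 and 9 at $m=2$, 3 and 4~GeV, and it extends the mass range to 5~GeV. The tight selection gains at least 2.8 at 3~GeV and 5.8 at 4~GeV. Above 3~GeV, the better of the two loose-selection telescope results lies below $\epsilon_\nu$ for both colliders. Even a complete removal of the gap background would therefore not let a monophoton search in the bBG region match it. Below about 1.5~GeV we claim no improvement.

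At STCF the telescope also covers most of the interval between $0.362\sqrt s$ and $\sqrt s/2$, which the bBG cut excludes. The drift-chamber scan of Ref.~\cite{GKPU} reaches $7\times10^{-3}$ over $2-2.5$~GeV with 0.1~ab$^{-1}$. Using the scaling $\epsilon\propto\mathcal{L}^{-1/4}$ given there, a scan with the full 20~ab$^{-1}$ would reach $1.9\times10^{-3}$. The telescope gives $(1.4-1.5)\times10^{-3}$ in that interval and covers the masses up to 3.4~GeV in the same run. The drift chamber remains the better tool within a few MeV of threshold.

At the $Z$ pole the reach at 5~GeV is ten times better than the CEPC monophoton projection of about $0.02$ \cite{CEPC}. If only the photon coupling is kept, as in that work, then $\sigma_0=10.4$~pb and $P\simeq1$. In that case $\epsilon_{95}=\sqrt{3/\N}\simeq(7-8)\times10^{-3}$ up to 40~GeV.

Our projections lie one to two orders of magnitude below the present milliQan limit for $m\gtrsim2$~GeV. The best high-luminosity LHC projections \cite{mQHL,FORMOSA} are roughly $2\times10^{-3}$ for $2-5$~GeV and of order $10^{-2}$ above 10~GeV. We have not recomputed them, so this comparison is approximate. The telescope is comparable or somewhat better in the first range, and several times better in the second.

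The reach depends weakly on our assumptions. Near $\lambda=0.4$ one has $\lambda P_L\propto\lambda^4$ approximately, so that
\be
\epsilon_{95}\propto\mu^{-3/8}\,(S_{95}/\N)^{1/8}.
\ee
Consider Belle~II at 4~GeV, and suppose that $y$ is halved, $\kappa$ is halved, and 100 background events pass the loose selection. Then $\mu=1.09\times10^5$, $\N=9.0\times10^6$ and $S_{95}=18$. Equation~(\ref{reach}) gives $\lambda=0.68$ and $\epsilon_{95}=2.5\times10^{-3}$, which is still five times better than Eq.~(\ref{pub}).

The tables give the lower edge of the region probed. For $\epsilon\gtrsim10^{-2}$ the pairing must allow for magnetic bending. At that charge, however, each arm already sees hundreds of events with more than ten photoelectrons per bar.

\section{Summary}

We have calculated the sensitivity of a two-arm scintillator telescope to MCP pairs at electron colliders. With a fivefold coincidence shared between the two particles, it reaches $\epsilon\simeq(1-2)\times10^{-3}$ up to 3.4~GeV at STCF, up to 5~GeV at Belle~II and, for a hypercharge coupling, up to 44~GeV at a $Z$ factory. This improves the published Belle~II monophoton projection above 2~GeV, by almost an order of magnitude at 4~GeV. Above 3~GeV it also surpasses the neutrino-limited monophoton reach at Belle~II and STCF.

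The gain requires additional hardware. The results assume one photoelectron per keV, an efficiency $\kappa=0.4$ and the background conditions of Sec.~\ref{bg}. No detector simulation or siting study has been carried out. A few prototype towers in the collider hall could measure the rates $R$, $r_2$, $r_3$ and $r_4$ and decide which selection applies.

\appendix

\section{Probability of firing a bar}
\label{light}

It is common to set $\lambda$ equal to the mean number of photoelectrons. This overestimates the firing probability, because part of the mean comes from rare hard collisions that give many photoelectrons at once.

Let $dn/dE$ be the number of collisions per unit length with energy transfer $E$. Collisions are Poisson distributed, and each gives at least one photoelectron with probability $1-e^{-yE}$. The number of visible collisions is therefore Poisson distributed with mean
\be
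\lambda=\ell\int dE\,\frac{dn}{dE}\,\big(1-e^{-yE}\big).
\ee
Different bars are independent, since the MCP speed hardly changes.

We split the integral at an energy $E_1$ with $I\ll E_1\ll1/y$, where $I$ is the mean excitation energy. Below $E_1$ we have $1-e^{-yE}\simeq yE$, and the restricted energy loss \cite{PDG} contributes
\be
\frac{\ell y\xi\epsilon^2}{v^2}\left[\ln\frac{2m_ev^2\gamma_v^2E_1}{I^2}-v^2-\delta\right].
\ee
Above $E_1$ we have $dn/dE=\xi\epsilon^2/(v^2E^2)$, and
\be
\int_{E_1}^\infty\frac{1-e^{-yE}}{E^2}\,dE\simeq y\left[1-\gamma_E-\ln(yE_1)\right],
\ee
where $\gamma_E$ is Euler's constant. The dependence on $E_1$ cancels in the sum, which gives
\be
\mu=\frac{\ell y\xi}{v^2}\left[\ln\frac{2m_ev^2\gamma_v^2E_c}{I^2}-v^2-\delta\right],\quad E_c=\frac{e^{1-\gamma_E}}{y}.
\ee
For polyvinyltoluene, $\xi=85.8$~keV/cm and $I=64.7$~eV. With $E_c=1.53$~keV we obtain Eq.~(\ref{mu}). The density correction \cite{SBS} vanishes for $v\gamma_v<1.40$. For $1.40<v\gamma_v<306$ it is
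\be
\delta=\ln(v^2\gamma_v^2)-3.20+0.161\,(2.486-\log_{10}v\gamma_v)^{3.24},
\ee
and the last term is dropped at higher speeds.

The finite maximum energy transfer changes the bracket by less than 1\% for $v>0.2$. The scales $I$ and $1/y$ differ by only a factor of 15, so $E_c$ has corrections from atomic binding. Even a factor of 3 in $E_c$ would change $\mu$ by at most 11\% and the reach by about 5\%. At minimum ionization our $\mu$ is 62\% of the mean photoelectron number per $\epsilon^2$. Using the mean instead would lower the quoted charges by about 16\%.

\begin{thebibliography}{99}
\bibitem{Holdom} B.~Holdom, Phys.\ Lett.\ B {\bf 166}, 196 (1986).
\bibitem{Review} ``Millicharged particles: a pedagogical review,'' arXiv:2612.41153.
\bibitem{SLAC} A.~A.~Prinz {\it et al.}, Phys.\ Rev.\ Lett.\ {\bf 81}, 1175 (1998).
\bibitem{Argo} R.~Acciarri {\it et al.} (ArgoNeuT), Phys.\ Rev.\ Lett.\ {\bf 124}, 131801 (2020).
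\bibitem{BEBC} G.~Marocco and S.~Sarkar, SciPost Phys.\ {\bf 10}, 043 (2021).
\bibitem{SENSEI} L.~Barak {\it et al.} (SENSEI), Phys.\ Rev.\ Lett.\ {\bf 133}, 071801 (2024).
\bibitem{mQ} S.~Alcott {\it et al.} (milliQan), arXiv:2506.02251.
\bibitem{Haas} A.~Haas, C.~S.~Hill, E.~Izaguirre and I.~Yavin, Phys.\ Lett.\ B {\bf 746}, 117 (2015).
\bibitem{mQHL} A.~Ball {\it et al.} (milliQan), Phys.\ Rev.\ D {\bf 104}, 032002 (2021).
\bibitem{FORMOSA} S.~Foroughi-Abari, F.~Kling and Y.-D.~Tsai, arXiv:2010.07941.
\bibitem{LZ} Z.~Liu and Y.~Zhang, Phys.\ Rev.\ D {\bf 99}, 015004 (2019).
\bibitem{LLMZ} J.~Liang, Z.~Liu, Y.~Ma and Y.~Zhang, Phys.\ Rev.\ D {\bf 102}, 015002 (2020), arXiv:1909.06847.
\bibitem{CEPC} Z.~Liu, Y.-H.~Xu and Y.~Zhang, JHEP {\bf 06}, 009 (2019).
\bibitem{GK} D.~Gorbunov and D.~Kalashnikov, Phys.\ Rev.\ D {\bf 107}, 015014 (2023).
\bibitem{pi0} ``Can millicharge be probed at future Super Tau Charm Facility via mono-$\pi^0$ searches?,'' arXiv:2409.08129.
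\bibitem{GKPU} D.~Gorbunov, D.~Kalashnikov, P.~Pakhlov and T.~Uglov, arXiv:2208.03377.
\bibitem{PEP} A.~Marini {\it et al.}, Phys.\ Rev.\ Lett.\ {\bf 48}, 1649 (1982).
\bibitem{KF} E.~A.~Kuraev and V.~S.~Fadin, Sov.\ J.\ Nucl.\ Phys.\ {\bf 41}, 466 (1985).
\bibitem{BelleII} E.~Kou {\it et al.} (Belle~II), PTEP {\bf 2019}, 123C01 (2019).
\bibitem{STCF} M.~Achasov {\it et al.}, arXiv:2303.15790.
\bibitem{IY} E.~Izaguirre and I.~Yavin, Phys.\ Rev.\ D {\bf 92}, 035014 (2015).
\bibitem{PDG} S.~Navas {\it et al.} (Particle Data Group), Phys.\ Rev.\ D {\bf 110}, 030001 (2024).
\bibitem{GGR} K.~J.~F.~Gaemers, R.~Gastmans and F.~M.~Renard, Phys.\ Rev.\ D {\bf 19}, 1605 (1979).
\bibitem{SBS} R.~M.~Sternheimer, M.~J.~Berger and S.~M.~Seltzer, At.\ Data Nucl.\ Data Tables {\bf 30}, 261 (1984).
\end{thebibliography}

\end{document}
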